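\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, theorem, latexsym}
\numberwithin{equation}{section}

\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newenvironment{proof}{{\noindent \textbf{Proof}\,\,}}{\hspace*{\fill}$\Box$\medskip}

\def\zz{\mathbb Z}
\def\nn{\mathbb N}
\def\rr{\mathbb R}
\def\cc{\mathbb C}
\def\La{\Lambda}
\def\mcp{\mathcal P}
\def\mcd{\mathcal D}
\def\mcv{\mathcal V}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\Int{\operatorname{Int}}

\title{On vertical sections of phase-lock areas in model of overdamped Josephson effect and a nonlinear Nicholson formula}
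\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The overdamped Josephson junction is described by a differential equation on the two-torus with a frequency $\omega$ and two more parameters $(B,A)$. The {\it phase-lock area} $L_r$ is the set of pairs $(B,A)$ with rotation number $r\in\zz$. Its upper half is an infinite chain of bounded {\it links} joined at points called {\it constrictions.} A.A.Glutsyuk proved that $L_r$ contains a ray of the vertical line $\{B=r\omega\}$, its {\it axis.} Yu.P.Bibilo and Glutsyuk proved that this line carries all the constrictions of $L_r$. We study the intersection of $L_r$ with an arbitrary vertical line, for all $\omega>0$. We prove that a link between two constrictions meets every vertical line in a connected set, and that the lowest link has this property if and only if $|r|\leq2$. We also prove that each boundary curve of $L_r$ has exactly one critical point between two consecutive intersections with the axis, and that the distances from these points to the axis strictly decrease. The proofs rest on an exact amplitude--phase formula for the monodromy trace of the associated double confluent Heun equation. The amplitude is given by a nonlinear version of Nicholson's integral, and the tangent of the phase is a Pick function of an explicit variable.
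\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Phase-lock areas and vertical lines: history and main results}

The subject of this paper is the equation
\begin{equation}\frac{d\phi}{dt}=-\sin\phi+B+A\cos\omega t,\qquad\omega>0,\label{jos}\end{equation}
which models an overdamped Josephson junction driven by a direct current $B$ and an alternating current of amplitude $A$. In the notation
$$\tau=\omega t,\qquad l=\frac B\omega,\qquad s=\frac A\omega,\qquad\eta=\frac1\omega$$
it reads
\begin{equation}\frac{d\phi}{d\tau}=-\eta\sin\phi+l+s\cos\tau.\label{jostor}\end{equation}
Its {\it rotation number} is $\rho=\lim_{\tau\to+\infty}\phi(\tau)/\tau$. For fixed $\omega$, a level set $L_r=\{\rho=r\}\subset\rr^2_{B,A}$ with non-empty interior is called a {\it phase-lock area.} The line $\La_r=\{B=r\omega\}$ is its {\it axis.} We write $L_r^+=L_r\cap\{A\geq0\}$. We will use the following known facts; see the surveys in \cite{g18, bibgl}.

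1) The phase-lock areas correspond exactly to $r\in\zz$ \cite{bkt1}. Each $L_r$ is symmetric in the $B$-axis, and the reflection in the $A$-axis sends it to $L_{-r}$.

2) The area $L_r$ is the closed region between the graphs $B=g_{r,\pm}(A)$ of two analytic functions \cite{bkt2, RK}. As $A\to+\infty$, the differences $g_{r,\pm}(A)-r\omega$ behave like $\pm J_r(-A/\omega)$, where $J_r$ is the Bessel function \cite{RK}.

3) The two graphs have infinitely many common points. Those with $A\neq0$ are called {\it constrictions.} For $r\geq1$ the area $L_r$ meets the $B$-axis only at the {\it growth point} $B=\sqrt{1+r^2\omega^2}$ \cite{bkt2}.

4) All the constrictions of $L_r$ lie on $\La_r$. Each of them has a punctured neighborhood in $\La_r$ contained in $\Int L_r$ \cite[theorems 1.4, 1.7]{bibgl}. Earlier partial results are in \cite{gkfs, g18}.

\smallskip

Our starting point is the main theorem of Glutsyuk's paper \cite[theorem 1.12]{g18}. It says that for $r\neq0$ there is a highest point $\mcp_r\in\partial L_r\cap\La_r$ that is not a constriction, and that $L_r$ contains the ray $Sr\subset\La_r$ going up from $\mcp_r$. The equality $L_r^+\cap\La_r=Sr$ is \cite[conjecture 1.14]{g18}.

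All these statements about vertical lines concern the axis. Off the axis, the descriptions of the boundary known to us are asymptotic: as $A\to\infty$ \cite{RK}, or as $\omega\to0$ \cite{alex, g26}. Here we treat every vertical line and every frequency.

\begin{definition}
Let $r\geq0$. Let $A_{r,1}<A_{r,2}<\dots$ be the positive ordinates of the constrictions of $L_r$, and put $A_{r,0}=0$. The {\it links} of $L_r$ are the compact sets
$$K_{r,j}=L_r\cap\{A_{r,j}\leq A\leq A_{r,j+1}\},\qquad j\geq0.$$
They are the closures of the components of $\Int L_r\cap\{A>0\}$. The {\it right and left reaches} of a link are
$$b_{r,j}^+=\max_{K_{r,j}}(B-r\omega),\qquad b_{r,j}^-=\max_{K_{r,j}}(r\omega-B).$$
\end{definition}

The main results are the next two theorems. The first one determines exactly which links are convex in the vertical direction.

\begin{theorem}\label{tsect}
Let $\omega>0$, $r\in\zz_{\geq0}$, and let $\mcv=\{B=B_0\}$ be any vertical line.

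1) For every $j\geq1$ the set $\mcv\cap K_{r,j}$ is a segment, a point or empty.

2) The same holds for $\mcv\cap K_{r,0}$ if $B_0\leq r\omega$ or $r\leq2$.

3) If $r\geq3$, then $\mcv\cap K_{r,0}$ has at most $\lceil r/2\rceil$ components. It is disconnected whenever $B_0-\sqrt{1+r^2\omega^2}$ is non-negative and small enough.
\end{theorem}

\begin{theorem}\label{tosc}
Let $\omega>0$, $r\in\zz_{\geq0}$.

1) The reaches tend to zero as $j\to\infty$, and for every $j\geq0$
$$\max(b_{r,j+1}^+,b_{r,j+1}^-)<\min(b_{r,j}^+,b_{r,j}^-).$$

2) Each function $g_{r,\pm}(A)-r\omega$ has exactly one critical point between any two consecutive positive zeros, and this point is non-degenerate. The moduli of the corresponding critical values form a strictly decreasing sequence.
\end{theorem}

For the Bessel function itself statement 2) is classical, and the decrease of the extrema is a case of Sonine's theorem, see \cite[\S15.31]{wat}. The usual proof uses Bessel's differential equation. No such equation is known for $g_{r,\pm}$.

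\begin{corollary}\label{cor}
Let $r\geq0$, $B_0\neq r\omega$. There is a finite $N\geq0$ such that the line $\mcv=\{B=B_0\}$ meets $K_{r,j}$ if and only if $j<N$. If $B_0<r\omega$ or $r\leq2$, then $\mcv\cap L_r^+$ has exactly $N$ components, one in each of these links.
\end{corollary}

Indeed, $K_{r,j}$ projects onto the segment $[r\omega-b^-_{r,j},r\omega+b^+_{r,j}]$, and these segments are nested and shrink to $r\omega$. On the axis itself the sections of the links join into one ray. The equality $L_r^+\cap\La_r=Sr$ appears as a step of the proof, see Subsection \ref{saxes}.

The two theorems are deduced from an exact formula for the normalized half-trace $\Delta=\Delta(l,s)$ of the monodromy. This function is defined in Subsection \ref{sprel}; the union of the phase-lock areas is $\{|\Delta|\geq1\}$.

\begin{theorem}\label{tnorm}
For every $\eta>0$ there exist a convex strictly increasing function $s_*(l)$ on $[0,+\infty)$ with $0<s_*(l)<l+\eta$, and analytic functions $m$, $x$ on $\mcd=\{l\geq0,\ s>s_*(l)\}$, such that
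\begin{equation}\Delta=\cos\pi l+2m\,\sin\pi x\,\sin\pi(x+l)\qquad\text{on }\mcd\label{norm}\end{equation}
and the following statements hold.

1) One has $(-1)^k\partial_s^km>0$ for all $k\geq0$, and $m\to0$ as $s\to+\infty$.

2) One has $\partial_sx>0$, and $x(l,\cdot)$ maps $(s_*(l),+\infty)$ onto $(0,+\infty)$.

3) Let $l\notin\zz$. Between two consecutive zeros of $\Delta-\cos\pi l$ on the ray $s>s_*(l)$ the function $\Delta(l,\cdot)$ has exactly one critical point, and it is non-degenerate.

4) One has $\lfloor l\rfloor\leq\rho\leq\lceil l\rceil$ on $\mcd$, and the graph of $s_*$ passes through all the points $\mcp_r$, $r\in\nn$.
\end{theorem}

The curves $x\in\zz$ and $x+l\in\zz$ cut $\mcd$ into cells, and each link between two constrictions is inscribed in one cell. This is a counterpart, for each fixed $\omega$, of the parquet obtained in \cite{g26} in a limit $\omega\to0$.

We do not find the exact maximal number of components in statement 3) of Theorem \ref{tsect} when $r\geq5$. This question is discussed in Section \ref{sopen}.

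\subsection{Method and plan of the paper}

We use the reduction of (\ref{jos}) to a double confluent Heun equation, due to V.M.Buchstaber and S.I.Tertychnyi \cite{bt0, bt1}. Early analytic results on the model are in \cite{rp}. The constrictions were described by infinite matrix products in \cite{bt1, bg}, the monodromy eigenvalues in \cite{bg2}, and isomonodromic methods were applied in \cite{bibgl, tert26}.

In Section 2 we pass to a dual equation, which is Bessel's equation with one extra term. It belongs to a known limit class of confluent Heun equations \cite{fig}. The use of the Laplace transform to replace Stokes data by connection coefficients is classical \cite{bjl}. The resulting factorization of $\Delta-\cos\pi l$ corresponds to the expression of the trace through Stokes multipliers in \cite[subsection 3.1]{g18}.

In Section 3 we construct the amplitude $m$ and represent it as the Laplace transform of a positive measure. To first order in $\eta^2$ this is Nicholson's formula \cite[\S13.73]{wat}. The idea of comparing solutions normalized at the two singular points of the Heun equation is taken from \cite{g18}, where it is attributed to Buchstaber. Our identity (\ref{mod}) is an analogue of the quadratic relation for the transition matrix in that paper.

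In Section 4 we study the phase $x$ for complex $s$ by Hille's Green transform \cite{hille}. It turns out that $-\cot\pi x$ is a Pick function of $s^2-l^2\ln s^2$. This gives a concavity statement, Lemma \ref{lkey}, which is the key to Theorem \ref{tsect}. The main theorems are proved in Section 5.

\begin{convention}
We use the coordinates $(l,s)$ in the parameter plane, and we put $\mu=s/2$, $\sigma=s^2$. By symmetry it suffices to study the phase-lock areas in the quadrant $l,s\geq0$. The auxiliary functions of Sections 2 and 3 are considered for negative $l$ as well.
\end{convention}

\section{Monodromy trace and the dual equation}

In Subsection 2.1 we recall how the trace is related to the rotation number. In Subsection 2.2 we introduce the dual equation, and in Subsection 2.3 we express the trace through its solutions.

\subsection{Preliminaries: trace and rotation number}\label{sprel}

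Let $\Delta$ be half the trace of the period $2\pi$ matrix of the system
\begin{equation}\dot u=-\tfrac i2(l+s\cos\tau)u+\tfrac\eta2v,\qquad\dot v=\tfrac i2(l+s\cos\tau)v+\tfrac\eta2u.\label{lin}\end{equation}
The real plane $u=\bar v$ is invariant, and on it $\phi=2\arg v$ solves (\ref{jostor}). So the period matrix acts on this plane as a real unimodular operator, and the mean rotation angle of a solution over one period is $\pi\rho$. Therefore
\begin{equation}\Delta=\cos\pi\rho\ \text{ if }\rho\notin\zz,\qquad(-1)^\rho\Delta\geq1\ \text{ if }\rho\in\zz.\label{dr}\end{equation}
The inequality is strict exactly in the interiors of the phase-lock areas \cite[proposition 3.2]{g18}. The function $\Delta$ is entire in $(l,s,\eta)$, and $\rho$ is continuous in these parameters. Comparison of right-hand sides in (\ref{jostor}) gives
\begin{equation}\rho(l',s')\geq\rho(l,s)\quad\text{whenever }l'-l\geq|s'-s|.\label{comp}\end{equation}
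It also shows that $|\rho-l|\leq\eta$, and that $\rho=0$ for $\eta\geq l+s$.

The substitution $z=e^{i\tau}$, $E=z^{-l/2}e^{\mu(z+1/z)/2}v$ turns (\ref{lin}) into the Heun equation
\begin{equation}z^2E''+((l+1)z+\mu(1-z^2))E'+\left(\tfrac{\eta^2}4-\mu^2-\mu(l+1)z\right)E=0.\label{heun}\end{equation}

\subsection{The dual equation}

We call
\begin{equation}w(wY')'+\left(w^2-l^2+\frac{\eta^2w^2}{w^2-s^2}\right)Y=0\label{dual}\end{equation}
the {\it dual equation.} The Wronskian $W[Y,Z]=w(YZ'-Y'Z)$ of two solutions is constant. The point $w=s$ is regular singular with exponents $0$ and $1$. Let $\chi$ be the solution holomorphic there with $\chi(s)=0$, $s\chi'(s)=1$. Every solution has a finite limit $Y(s)$, and near $w=s$
\begin{equation}Y(w)=(\text{holomorphic})-\tfrac{\eta^2}2Y(s)\chi(w)\ln(w-s),\qquad W[Y,\chi]=Y(s).\label{log}\end{equation}
In particular, two independent solutions cannot both vanish at $s$.

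At the origin we have the solution $Y_l(w)=(w/2)^l\sum_{n\geq0}c_n(w/s)^{2n}$, where
\begin{equation}c_0=\frac1{\Gamma(l+1)},\qquad4n(n+l)c_n=\eta^2(c_0+\dots+c_{n-1})-\sigma c_{n-1}.\label{rec}\end{equation}
For $\eta=0$ it is $J_l(w)$. Each $c_n\Gamma(n+l+1)$ is a polynomial in $(l,\sigma,\eta^2)$, so $c_n$ is entire in $l$. By (\ref{rec}),
$$\sum_{i\leq n}|c_i|\leq\left(1+\frac{\eta^2+|\sigma|}{4n|n+l|}\right)\sum_{i<n}|c_i|.$$
Hence $\varphi_l(\sigma)=\sum c_n$ is entire in all the parameters and has order at most $\frac12$ in $\sigma$. Put
$$y_l(s)=Y_l(s)=(s/2)^l\varphi_l(s^2).$$
The leading terms at $w=0$ give $W[Y_l,Y_{-l}]=-\frac2\pi\sin\pi l$. For $l=-r$, $r\in\zz_{\geq0}$, the coefficients $c_0,\dots,c_{r-1}$ vanish, and $c_r$ has degree at most $r$ in $\eta^2$. Therefore
\begin{equation}y_{-r}=(-1)^rq_r\,y_r,\label{qr}\end{equation}
where $q_r$ is a polynomial in $\eta^2$ of degree at most $r$, with coefficients depending on $s$, and $q_r=1$ for $\eta=0$. It plays the role of the determinant introduced in \cite{bt0}.

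\begin{lemma}\label{lzeros}
Let $l\geq0$. Then
\begin{equation}\varphi_l(\sigma)=\varphi_l(0)\prod_{j\geq1}\left(1-\frac\sigma{s_j^2}\right),\qquad\varphi_l(0)>0,\quad l+\eta<s_1<s_2<\dots,\label{prod}\end{equation}
with infinitely many $s_j=s_j(l)$. Moreover, $y_l'(s)>0$ for $0<s\leq l$.
\end{lemma}

\begin{proof}
The function $Z(t)=\sum c_nt^{2n+l}$ satisfies $Z(1)=\varphi_l(\sigma)$ and
$$-\frac1t(tZ')'+\left(\frac{l^2}{t^2}+\frac{\eta^2}{1-t^2}\right)Z=\sigma Z,\qquad0<t<1.$$
If $\varphi_l(\sigma)=0$, then $Z$ is holomorphic at $1$, and we may multiply by $t\bar Z$ and integrate by parts. The potential is at least $(l+\eta)^2$, so $\sigma$ is real and exceeds $(l+\eta)^2$. The Lagrange identity gives $Z'(1)\varphi_l'(\sigma)=\int_0^1tZ^2dt$, so the zero is simple.

The number of zeros of $Z$ in $(0,1)$ tends to infinity as $\sigma\to+\infty$, and it can change only at a zero of $\varphi_l$. So $\varphi_l$ has infinitely many zeros. Hadamard's theorem gives (\ref{prod}), and $\varphi_l(0)>0$ by (\ref{rec}).

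The functions $Z$ corresponding to different $s_j$ are orthogonal with weight $t$. Dropping the positive term with $\eta^2$ and applying the min-max principle, we see that $s_j$ is not less than the $j$-th positive zero of $J_l$. Hence for $0<s\leq l$
\begin{equation}\frac{sy_l'(s)}{y_l(s)}=l-\sum_j\frac{2\sigma}{s_j^2-\sigma}\geq\frac{sJ_l'(s)}{J_l(s)}>0.\label{logder}\end{equation}
The last inequality is classical \cite[\S15.3]{wat}.
\end{proof}

\subsection{Factorization of the trace}

\begin{proposition}\label{ptrace}
One has
\begin{equation}\Delta=\cos\pi l+\frac{\pi^2\eta^2}2\,y_ly_{-l}=\cos\pi l+\frac{\pi^2\eta^2}2\,\varphi_l\varphi_{-l}.\label{trace}\end{equation}
\end{proposition}

\begin{proof}
By analyticity we may assume that $l\notin\zz$ and $y_ly_{-l}\neq0$. In the variable $\xi=(w/s)^2$ the dual equation has singular points $0$, $1$, $\infty$. In the basis $Y_l,Y_{-l}$ the monodromy around $0$ is diagonal, with entries $e^{\pm\pi il}$. By (\ref{log}), the monodromy around $1$ is
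$$Y\mapsto Y-\pi i\eta^2Y(s)\chi,\qquad\chi=\frac{y_lY_{-l}-y_{-l}Y_l}{W[Y_l,Y_{-l}]}.$$
Its diagonal entries are $1\mp i\pi^2\eta^2y_ly_{-l}/(2\sin\pi l)$. So the monodromy along a circle $|\xi|=const>1$ is unimodular with trace $2\cos\pi l+\pi^2\eta^2y_ly_{-l}$. Write one of its eigenvalues as $\varkappa=e^{\pi i(2b+l)}$. Then $b+l\notin\zz$, since $y_ly_{-l}\neq0$.

For the corresponding eigenfunction $Y$ expand
$$\frac Y{1-\xi}=\sum_{n\in b+\zz}S_n\xi^{n+l/2},\qquad|\xi|>1.$$
Equation (\ref{dual}) becomes
\begin{equation}n(n+l)(S_n-S_{n-1})+\mu^2(S_{n-1}-S_{n-2})=\tfrac{\eta^2}4S_{n-1}.\label{recs}\end{equation}
Solutions of (\ref{dual}) grow at most exponentially in $|w|$. So Cauchy's estimates give $S_{b+j}=O(C^j/(j!)^2)$ and $S_{b-j}=O(2^j)$ as $j\to+\infty$. Hence the series
$$E(z)=\sum_{k\in-b-l+\zz}e_kz^k,\qquad e_k=\frac{\mu^kS_{-k-l-1}}{\Gamma(k+1)},$$
converges for all $z\neq0$, and it is not identically zero. Relation (\ref{recs}) with $n=-k-l$ is equivalent to
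$$\left(k(k+l)+\tfrac{\eta^2}4-\mu^2\right)e_k-\mu(k+l)e_{k-1}+\mu(k+1)e_{k+1}=0,$$
which says that $E$ solves (\ref{heun}). The corresponding solution of (\ref{lin}) has multiplier $e^{\pi il}e^{-2\pi i(b+l)}=\varkappa^{-1}$. Thus $2\Delta=\varkappa+\varkappa^{-1}$.
\end{proof}

\section{The amplitude and a nonlinear Nicholson formula}

In Subsection 3.1 we define a function $\alpha_l(s)$ by means of a linear system on the real line, and we show that $-\ln\alpha_l$ is a Laplace transform of a positive measure. In Subsection 3.2 we identify $\alpha_l$ with a connection coefficient of the dual equation and derive (\ref{norm}).

\subsection{A linear system on the real line}

Consider the system
\begin{equation}U'=-\tfrac\eta2V,\qquad V'=-(l+s\cosh t)V+\tfrac\eta2U,\qquad(U,V)(-\infty)=(1,0),\label{uv}\end{equation}
where $\re s>0$. For $t>t'$ put
$$k(t,t')=e^{-sX-lT},\qquad X=\sinh t-\sinh t',\quad T=t-t',$$
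and let $\kappa(t)=\int_{-\infty}^t|k(t,t')|dt'$. Note that $X>T>0$. We have $\kappa(t)\to0$ as $t\to-\infty$, and
\begin{equation}\int_\rr\kappa\,dt=2\int_0^\infty K_0\left(2\re s\,\sinh\tfrac T2\right)e^{-T\re l}\,dT<\infty,\label{k0}\end{equation}
where $K_0$ is the Macdonald function. Problem (\ref{uv}) is equivalent to
$$U(t)=1-\frac\eta2\int_{-\infty}^tV\,dt',\qquad V(t)=\frac\eta2\int_{-\infty}^tk(t,t')U(t')\,dt'.$$
Successive approximations give a unique solution, and
$$\sup|U-1|\leq\exp\left(\frac{\eta^2}4\int_\rr\kappa\,dt\right)-1.$$
The function $U$ depends continuously on the parameters in the uniform norm. The limit
$$\alpha_l(s)=U(+\infty)$$
is holomorphic in $l\in\cc$ and $\re s>0$. By (\ref{k0}), $U\to1$ uniformly as $\re s\to+\infty$, as $l\to+\infty$, and as $\eta\to0$.

\begin{proposition}\label{pnich}
There exist positive measures $\mathfrak m_n$ on $\{X>T>0\}$, independent of the parameters, with the following property. For $l\in\rr$ and $s>0$ the sum
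\begin{equation}I(l,s)=\sum_{n\geq1}\eta^{2n}\int e^{-sX-lT}d\mathfrak m_n(X,T)\label{nich}\end{equation}
is finite if and only if $\inf U>0$, and in this case $\alpha_l(s)=e^{-I(l,s)}$.
\end{proposition}

\begin{proof}
Let $(-\infty,t_0)$ be the maximal interval on which $U>0$. There $R=V/U$ is positive and satisfies
\begin{equation}R'=-(l+s\cosh t)R+\tfrac\eta2(1+R^2),\qquad U(t)=\exp\left(-\frac\eta2\int_{-\infty}^tR\,dt'\right).\label{ric}\end{equation}
Hence it is a fixed point of the iteration
$$R_0=0,\qquad R_{n+1}(t)=\frac\eta2\int_{-\infty}^tk(t,t')(1+R_n(t')^2)\,dt'.$$
The iterates increase to a function $R_\infty:\rr\to(0,+\infty]$. It is a sum of multiple integrals of products of kernels $k$, multiplied by positive constants and odd powers of $\eta$. A product of kernels has the form $e^{-sX-lT}$ with $X>T>0$. Thus $I=\frac\eta2\int_\rr R_\infty dt$ has the form (\ref{nich}).

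On $(-\infty,t_0)$ we have $R_n\leq R$, so $R_\infty$ is a finite fixed point there. It coincides with $R$ near $-\infty$, because $\kappa\to0$ makes the iteration a contraction. By uniqueness for (\ref{ric}), it coincides with $R$ on the whole interval. If $t_0$ is finite, then $U(t_0)=0$, and so $I=\infty$. If $t_0=+\infty$, then $U$ decreases to $e^{-I}$.
\end{proof}

For $l\in\rr$ put
$$s_*(l)=s_*(l,\eta)=\inf\{s>0\ |\ I(-l,s)<\infty\}.$$

\begin{lemma}\label{lstar}
The function $s_*$ is convex in $(l,\ln\eta)$, continuous, and non-decreasing in each argument. It tends to $0$ as $\eta\to0$. For $l\geq0$ it is strictly increasing in $l$, and
$$0<s_*(l)<l+\eta,\qquad\alpha_{-l}(s_*(l))=0.$$
For $l>0$ one has $\alpha_l(s_*(l))>0$.
\end{lemma}

\begin{proof}
The function $s_*$ is finite and tends to $0$ with $\eta$, since $U\to1$ as $s\to+\infty$ and as $\eta\to0$. Monotonicity follows from (\ref{nich}), and convexity from H\"older's inequality. Continuity follows from convexity. The condition $\inf U>0$ is open, so $I(-l,s)<\infty$ exactly for $s>s_*(l)$.

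Let $l\geq0$, and consider (\ref{uv}) with $l$ replaced by $-l$. For $s=l+\eta$ we have $s\cosh t-l\geq\eta$, hence $\kappa\leq1/\eta$. By induction $R_n\leq1$, so $R_\infty\leq\eta\kappa$ is integrable. Thus $s_*(l)<l+\eta$. For small $s$ we have $s\cosh t-l\leq\eta/2$ on an arbitrarily long interval. There (\ref{ric}) gives $R'\geq\frac\eta2(1-R+R^2)$, which forces $R$ to blow up. Thus $s_*(l)>0$.

At $s=s_*(l)$ we have $\inf U=0$. A zero of $U$ would be a common zero of $U$ and $V$, which is impossible. Hence $\alpha_{-l}(s_*(l))=U(+\infty)=0$.

If $s_*$ were equal to a constant $c$ on an interval in $[0,+\infty)$, then $\alpha_l(c)$ would vanish for all $l$, by analyticity. But $\alpha_l(c)\to1$ as $l\to+\infty$. So $s_*$ is strictly increasing there. For $l>0$ this gives $s_*(l)>s_*(0)\geq s_*(-l)$, whence $\alpha_l(s_*(l))>0$.
\end{proof}

On $\mcd=\{l\geq0,\ s>s_*(l)\}$ both $\alpha_l$ and $\alpha_{-l}$ are positive. Put
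\begin{equation}m=\frac1{\alpha_l\alpha_{-l}}-1=e^{I(l,s)+I(-l,s)}-1,\qquad\gamma=\ln\frac{\alpha_{-l}}{\alpha_l}=I(l,s)-I(-l,s).\label{mg}\end{equation}

\begin{corollary}\label{cm}
1) As a function of $s$, the amplitude $m$ is the Laplace transform of a non-zero positive measure on $\{X>0\}$. So it satisfies statement 1) of Theorem \ref{tnorm}, and $\ln m$ is convex in $s$.

2) For distinct points of $\mcd$ with $s'-s\geq|l'-l|$ one has $m(l',s')<m(l,s)$.

3) The function $\gamma$ is non-decreasing and concave in $s$.
\end{corollary}

\begin{proof}
For 1), expand the exponential in (\ref{mg}). Statement 2) follows from the inequality $X>T$. For 3), note that $-\gamma$ is the integral of $2e^{-sX}\sinh lT\geq0$ against $\sum\eta^{2n}\mathfrak m_n$.
\end{proof}

\begin{remark}
By (\ref{k0}), the first term of the expansion of $m$ in $\eta^2$ is
$$2\eta^2\int_0^\infty K_0(2s\sinh t)\cosh2lt\,dt.$$
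By Nicholson's formula it equals $\frac{\pi^2\eta^2}4|H_l^{(1)}(s)|^2$, where $H^{(1)}_l$ is the Hankel function.
\end{remark}

\subsection{Solutions of Hankel type and connection formulas}\label{shank}

Let $\re s>0$. The substitution $Y=Z/\sqrt w$ turns (\ref{dual}) into
$$Z''+(1+Q)Z=0,\qquad Q=\frac{1/4-l^2}{w^2}+\frac{\eta^2}{w^2-s^2}.$$
So (\ref{dual}) has solutions $h^\pm$, even and entire in $l$, with the differentiable asymptotics
\begin{equation}h^\pm(w)=\sqrt{\frac2{\pi w}}\,e^{\pm i(w-\pi/4)}f^\pm(w),\quad f^\pm=1+O(w^{-1}),\quad w\to\infty,\ |\arg w|\leq\frac\pi2.\label{hank}\end{equation}
On the horizontal ray $s+\rr_+$ they are determined by
$$f^\pm(w)=1+\int_w^{w+\infty}\sin(w-w')e^{\pm i(w'-w)}Q(w')f^\pm(w')\,dw'.$$
At $w'=s+t$ the kernel is bounded by $\min(1,t)|Q(s+t)|$. We have $|s+t|^2\geq|s|^2+t^2$ and $|(s+t)^2-s^2|\geq t\max(t,2|s|)$. So the integral of this bound over $t>0$ converges locally uniformly in $s$ and tends to $0$ as $s\to\infty$. Taking the values at $w=s$, we get functions
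$$a^\pm(s)=\frac{\pi\eta}2e^{\mp\pi il/2}h^\pm(s),$$
holomorphic in $l$ and in $\re s>0$, such that
\begin{equation}a^\pm(s)=\eta\sqrt{\frac\pi{2s}}\,e^{\pm i(s-\pi l/2-\pi/4)}(1+o(1)),\qquad s\to\infty.\label{aas}\end{equation}
They have no common zero, by (\ref{log}). For real $l$ and $s>0$ we write $a=a^+$. Then $a^-=\bar a$, and so $a\neq0$.

In the rest of this subsection $s>0$. We continue $h=h^+$ and $Y_{\pm l}$ analytically through the open first quadrant to its sides.

\begin{lemma}\label{lwr}
One has $W[Y_l,h]=\frac{2i}\pi e^{\pi il/2}\alpha_l(s)$.
\end{lemma}

\begin{proof}
Both sides are entire in $l$, so we may assume $l>1$. As $w\to+i\infty$, the solution $h$ decays, and $Y_l/J_l$ tends to a limit $\alpha$. By (\ref{hank}) and the asymptotics of $J_l$, we have $W[Y_l,h]=\frac{2i}\pi e^{\pi il/2}\alpha$. We must show that $\alpha=\alpha_l(s)$.

For $\xi>0$ put
$$G(\xi)=(i\mu)^{-l}\xi^{l/2}Y_l(is\sqrt\xi),\qquad G_1=\frac G{1+\xi}.$$
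Near zero $G=\sum(-1)^nc_n\xi^{n+l}$, and (\ref{rec}) gives
$$\xi G''+(1-l)G'=\mu^2G-\tfrac{\eta^2}4G_1.$$
The Laplace transforms $\hat G(p)$, $\hat G_1(p)$ converge for $p>0$ and satisfy
$$p^2\hat G'+((1+l)p+\mu^2)\hat G=\tfrac{\eta^2}4\hat G_1,\qquad\hat G_1-\hat G_1'=\hat G.$$
It follows that
$$U=p^{1+l}e^{-\mu^2/p}\hat G,\qquad V=\tfrac\eta2p^le^{-\mu^2/p}\hat G_1,\qquad p=\mu e^{-t},$$
solve the system in (\ref{uv}). As $p\to+\infty$, both transforms are asymptotic to $p^{-1-l}$. So $(U,V)(-\infty)=(1,0)$.

For $\eta=0$ the function $G$ is $G_0=\sum\mu^{2n}\xi^{n+l}/(n!\,\Gamma(n+l+1))$, and $\hat G_0=p^{-1-l}e^{\mu^2/p}$. Thus $U=\hat G/\hat G_0$. We have $G_0>0$, $G/G_0\to\alpha$ as $\xi\to+\infty$, and $\hat G_0\to\infty$ as $p\to0$. Hence $U(+\infty)=\alpha$.
\end{proof}

\begin{proposition}\label{pconn}
For $l\in\rr$ and $s>0$
\begin{equation}\re a=\frac{\pi\eta}2\alpha_{-l}\,y_l,\qquad\re(e^{\pi il}a)=\frac{\pi\eta}2\alpha_l\,y_{-l},\label{rea}\end{equation}
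\begin{equation}|a|^2=1-\alpha_l\alpha_{-l}.\label{mod}\end{equation}
\end{proposition}

\begin{proof}
By continuity we may assume $l\notin\zz$. Lemma \ref{lwr} for $l$ and $-l$ gives
$$h=\frac{e^{\pi il/2}\alpha_lY_{-l}-e^{-\pi il/2}\alpha_{-l}Y_l}{i\sin\pi l}.$$
The functions $Y_{\pm l}$ are real on $(0,s]$, and (\ref{rea}) follows.

The quantity $F=\im(\bar h\,wh')$ is constant on each of the intervals $(0,s)$ and $(s,+\infty)$. On the first one it equals $\frac2\pi\alpha_l\alpha_{-l}$, by the formula for $h$. On the second one it equals $\frac2\pi$, by (\ref{hank}). When $w$ passes above $s$ from right to left, $\ln(w-s)$ gains $\pi i$. So (\ref{log}) gives $F(s-0)-F(s+0)=-\frac{\pi\eta^2}2|h(s)|^2$. This is (\ref{mod}).
\end{proof}

Define the {\it phase} $x$ by
$$a=-i|a|e^{\pi ix}.$$
It is an analytic function of $(l,s)\in\rr\times\rr_+$, defined up to an even constant that will be fixed in Lemma \ref{lx}. We have $\re a=|a|\sin\pi x$ and $\re(e^{\pi il}a)=|a|\sin\pi(x+l)$. On $\mcd$ we have $|a|^2=m\alpha_l\alpha_{-l}$, by (\ref{mod}). Substituting (\ref{rea}) into (\ref{trace}) now gives formula (\ref{norm}). In the same way we get
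\begin{equation}m\sin^2\pi x=\frac{\pi^2\eta^2}4\,y_l^2e^\gamma\qquad\text{on }\mcd.\label{msin}\end{equation}

\section{The phase and the concavity lemma}

In this section $l\geq0$. In Subsection 4.1 we study the phase for complex $s$. In Subsections 4.2 and 4.3 we prove statements 2) and 3) of Theorem \ref{tnorm}.

\subsection{The Pick property}

A {\it Pick function} is a holomorphic map of the open upper half-plane to itself. We use three classical facts about a Pick function $\Phi(\zeta)$, see \cite{ad}.

(P1) If $\Phi$ extends analytically, with real values, to a real interval, then $\Phi'>0$ there, unless $\Phi$ is constant.

(P2) If $\Phi$ extends meromorphically, with real values, to a real interval and has poles $\zeta_j$ with residues $-1$ there, then $\Phi'(\zeta)\geq\sum_j(\zeta-\zeta_j)^{-2}$ on this interval. This follows from the Nevanlinna representation.

(P3) One has
$$\ln\Phi(\zeta)=const+\int_\rr\left(\frac1{t-\zeta}-\frac t{1+t^2}\right)\theta(t)\,dt,\qquad\theta(t)=\frac1\pi\arg\Phi(t+i0)\in[0,1].$$

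Introduce the variable
\begin{equation}\zeta=\sigma-l^2\ln\sigma,\qquad\sigma=s^2.\label{zeta}\end{equation}
It is univalent in the half-plane $\im\sigma>0$, since for $l>0$ we have $\im(d\zeta/d\sigma)>0$ there. For each $c>0$ the curve $\sigma=(c+l^2\vartheta)(\cot\vartheta+i)$, $0<\vartheta<\pi$, is mapped onto the whole line $\im\zeta=c$. So (\ref{zeta}) has an inverse $\sigma(\zeta)$ that is a Pick function. It extends analytically to the real ray corresponding to $s>l$. On this ray $s$ is an increasing concave function of $\zeta$.

\begin{lemma}\label{lpick}
If $0<\arg s<\frac\pi2$ and $\im\zeta>0$, then $|a^+(s)|<|a^-(s)|$. Consequently,
$$-\cot\pi x=i\,\frac{1-a^+/a^-}{1+a^+/a^-}$$
extends from the ray $s>l$ to a Pick function of $\zeta$.
\end{lemma}

\begin{proof}
Put $\xi=w^2$, $\vartheta_0=\arg\sigma\in(0,\pi)$ and $c=\im\zeta>0$. In the sector $0<\arg\xi<\vartheta_0$ consider
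$$M(\xi)=\xi-l^2\ln\xi+\eta^2\ln(\xi-\sigma),\qquad\vartheta_0-\pi<\arg(\xi-\sigma)<\arg\xi.$$

{\bf Claim 1.} {\it The set $\{\im M=c\}$ is a smooth curve $\xi(\vartheta)$ parametrized by $\vartheta=\arg\xi\in(0,\vartheta_0)$. It tends to $\sigma$ as $\vartheta\to\vartheta_0$. It tends to infinity with bounded $\im\xi$ as $\vartheta\to0$.}

\begin{proof}
In the sector $\im(\sigma/\xi)>0$, so
$$\frac{\partial\im M}{\partial\ln|\xi|}=\im\xi+\eta^2\im\frac1{1-\sigma/\xi}>0.$$
Along each ray $\im M$ thus increases from $-l^2\vartheta+\eta^2(\vartheta_0-\pi)<0$ to $+\infty$. This gives the curve.

Fix $|\xi|\neq|\sigma|$ and let $\vartheta\to\vartheta_0$. Then $\im M-c$ tends to $(|\xi|-|\sigma|)\sin\vartheta_0$ plus $\eta^2\vartheta_0$ if $|\xi|>|\sigma|$, and plus $\eta^2(\vartheta_0-\pi)$ if $|\xi|<|\sigma|$. The limit has the sign of $|\xi|-|\sigma|$, so $\xi(\vartheta)\to\sigma$. Finally, on the curve $c-\eta^2\vartheta\leq\im\xi\leq c+\pi(l^2+\eta^2)$, which gives the behavior as $\vartheta\to0$.
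\end{proof}

The sector $0<\arg w<\arg s$ contains no singular points of (\ref{dual}). It contains both the curve $w=\sqrt{\xi(\vartheta)}$ and the open ray $s+\rr_+$. In it we write $\chi=c_+h^++c_-h^-$. The dual equation says that $P=w\chi'$ satisfies $d\chi=P\,d\ln w$ and $dP=-\frac12\chi\,dM$. Hence $F=\im(\bar\chi P)$ satisfies
$$dF=-|P|^2d\arg w-\tfrac12|\chi|^2d\im M.$$
Along the curve of Claim 1 this gives $dF/d\vartheta=-\frac12|P|^2$. We have $F\to0$ as $\vartheta\to\vartheta_0$, because $\chi$ is holomorphic at $s$ and vanishes there. So $F$ has a positive limit as $\vartheta\to0$. At this end $w\to\infty$ and $\im w\to0$, so by (\ref{hank}) the limit equals $\frac2\pi(|c_+|^2-|c_-|^2)$.

Thus $|c_+|>|c_-|$. On the other hand, $c_+h^+(s)+c_-h^-(s)=0$, and the values $h^\pm(s)$ are not both zero. Hence $|h^+(s)|<|h^-(s)|$.
\end{proof}

\subsection{Monotonicity of the phase}

\begin{lemma}\label{lx}
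The phase can be chosen so that $x(l,s_*(l))=0$ for all $l\geq0$. Then $\partial_sx>0$ on $\mcd$, and $x(l,s_j(l))=j$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Lemma \ref{lpick} and (P1), applied to $-\cot\pi x$ or to $\tan\pi x$, give $\partial_sx>0$ for $s>l$.

By (\ref{rea}) and Lemma \ref{lstar}, $\sin\pi x=0$ on the graph of $s_*$. So $x$ is a constant integer there. Since $s_*(l)<l+\eta<s_1(l)$, formula (\ref{rea}) also shows that $\sin\pi x>0$ for $s_*(l)<s<s_1(l)$. For $l=0$ the phase increases at the point $s_*(0)>0$. So the constant is even, and we take it to be zero. Then $0<x<1$ on $(s_*(l),s_1(l))$.

At $s_1(l)>l$ the phase is an integer and has positive derivative, so it equals $1$. On $\mcd$ the phase is an integer exactly at the points $s_j(l)$. Hence $x(l,s_j(l))=j$.

It remains to prove that $\partial_sx\neq0$ on $(s_*(l),s_1(l))$. By (\ref{msin}),
$$2\ln\sin\pi x=const+2\ln y_l+\gamma-\ln m.$$
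This function has negative second derivative in $s$, by (\ref{prod}) and Corollary \ref{cm}. So its only critical point is its maximum, where $x=\frac12$. At all other points its derivative $2\pi\cot\pi x\,\partial_sx$ is non-zero. At the maximum its second derivative $-2\pi^2(\partial_sx)^2$ is non-zero.
\end{proof}

This proves statement 2) of Theorem \ref{tnorm}. In particular, $(l,x)$ are global coordinates on $\mcd$.

For $l>0$ put $\beta=\lceil l\rceil-l\in[0,1)$, and define $z_j=z_j(l)\geq s_*(l)$ by
\begin{equation}x(l,z_j)=j-1+\beta,\qquad j\geq1.\label{zj}\end{equation}
Then $z_j<s_j\leq z_{j+1}$. By (\ref{rea}) and Lemma \ref{lstar}, the $z_j$ are zeros of $y_{-l}$. For $l\notin\zz$ the zeros of $\Delta-\cos\pi l$ on the ray $s>s_*(l)$ are $z_1<s_1<z_2<s_2<\dots$

\subsection{Logarithmic concavity}

\begin{lemma}\label{lkey}
Let $l>0$, $l\notin\zz$. Every critical point of $\ln|\Delta-\cos\pi l|$ on the ray $s>z_1$ is a non-degenerate local maximum.
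\end{lemma}

\begin{proof}
By (\ref{norm}) and (\ref{msin}),
\begin{equation}|\Delta-\cos\pi l|=\frac{\pi^2\eta^2}2\,y_l^2\,e^\gamma\,|\Phi|,\qquad\Phi=\frac{\sin\pi(x-\beta)}{\sin\pi x}=\cos\pi\beta-\sin\pi\beta\cot\pi x.\label{three}\end{equation}
Suppose first that $z_1<s\leq l$. Then $s<s_1$, and $\Phi$ is positive and increasing, by Lemma \ref{lx}. Moreover, $y_l>0$ and $y_l'>0$ by Lemma \ref{lzeros}, and $\gamma$ is non-decreasing. So there are no critical points in this range.

Now let $s>s^\circ=\max(l,z_1)$. We use the variable $\zeta$. Denote by $\zeta^\circ$, $\zeta_j$, $\zeta_j'$ its values at $s^\circ$, $s_j$, $z_{j+1}$ respectively. Put
$$\Sigma(\zeta)=\sum_{j\geq1}(\zeta-\zeta_j)^{-2}.$$

{\bf Claim 2.} {\it One has $\partial_\zeta^2\ln|y_l|\leq-\Sigma$.}

\begin{proof}
Let $D(\sigma)=sy_l'/y_l$. Using the series in (\ref{logder}), we get
$$-\partial_\zeta\ln y_l=-\frac{D(\sigma)}{2(\sigma-l^2)}=\frac{D(l^2)}{2(l^2-\sigma)}+\sum_j\frac{s_j^2}{s_j^2-l^2}\cdot\frac1{s_j^2-\sigma}.$$
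By Lemma \ref{lzeros}, $D(l^2)>0$ and $s_j>l$. So this is a Pick function of $\sigma$, and hence of $\zeta$. It has residue $-1$ at each $\zeta_j$, since the zeros of $y_l$ are simple. Apply (P2).
\end{proof}

{\bf Claim 3.} {\it One has $\partial_\zeta^2\ln|\Phi|\leq\Sigma$.}

\begin{proof}
Since $\sin\pi\beta>0$, Lemma \ref{lpick} shows that $\Phi$ is a Pick function of $\zeta$. On the ray $\zeta>\zeta^\circ$ it is real, and it is negative exactly on the intervals $(\zeta_j,\zeta_j')$. So on this ray the density $\theta$ in (P3) is the indicator function of their union. Differentiating (P3) twice, we get
$$\partial_\zeta^2\ln\Phi=\int_{-\infty}^{\zeta^\circ}\frac{2\theta(t)\,dt}{(t-\zeta)^3}+\sum_{j\geq1}\left(\frac1{(\zeta-\zeta_j)^2}-\frac1{(\zeta-\zeta_j')^2}\right).$$
By continuity this holds for real $\zeta>\zeta^\circ$ other than $\zeta_j$, $\zeta_j'$. There the integral is non-positive.
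\end{proof}

The function $\gamma$ is concave and non-decreasing in $s$, and $s$ is concave in $\zeta$. So $\partial_\zeta^2\gamma\leq0$. Together with (\ref{three}) and the two claims this gives
$$\partial_\zeta^2\ln|\Delta-\cos\pi l|\leq-2\Sigma+\Sigma<0.$$
Since $d\zeta/ds>0$, the lemma follows.
\end{proof}

Between two local maxima there would be a local minimum. So Lemma \ref{lkey} and Rolle's theorem give statement 3) of Theorem \ref{tnorm}.

\section{Sections of phase-lock areas. Proof of Theorems \ref{tsect} and \ref{tosc}}

In Subsection 5.1 we locate the links in the coordinates $(l,x)$ and finish the proof of Theorem \ref{tnorm}. In Subsection 5.2 we prove Theorem \ref{tosc} and the part of Theorem \ref{tsect} that follows from Lemma \ref{lkey}. The right part of the lowest link is treated in Subsection 5.3.

\subsection{Axes and cells}\label{saxes}

\begin{proposition}\label{paxis}
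For $r\in\zz_{\geq0}$ one has $\rho(r,s)=r$ if $s\geq s_*(r)$. For $r\in\nn$ one has $\rho(r,s)<r$ if $0\leq s<s_*(r)$.
\end{proposition}

\begin{proof}
For $s>s_*(r)$ formula (\ref{norm}) gives
\begin{equation}(-1)^r\Delta=1+2m\sin^2\pi x\geq1.\label{onaxis}\end{equation}
So $\rho$ is an integer. The inequality $s>s_*(r,\eta)$ persists as $\eta$ decreases to $0$, and $|\rho-r|\leq\eta$. By continuity $\rho=r$.

Let $r\geq1$. For $s=0$ we have $\rho^2=\max(r^2-\eta^2,0)$, so $\rho<r$. Suppose that $\rho(r,s)\geq r$ for some $\eta=\eta_0$ with $0<s<s_*(r,\eta_0)$. We keep $s$ fixed and vary $\eta$. By (\ref{qr}) and (\ref{trace}),
$$(-1)^r\Delta-1=\frac{\pi^2\eta^2}2\,q_r\,y_r^2.$$
Here $y_r\neq0$ whenever $s\leq s_*(r,\eta)$, because $s_*(r,\eta)<s_1(r)$. In particular this holds for $\eta\geq\eta_0$.

By Lemma \ref{lstar}, $s=s_*(r,\eta_*)$ for some $\eta_*<\eta_0$. There $y_{-r}=0$, see (\ref{zj}). So $\eta_*$ is a root of $q_r$.

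We have $\rho=0$ for large $\eta$. By (\ref{dr}), the following values are roots of $q_r$ as well:

-- the last value $\eta_1\geq\eta_0$ at which $\rho=r$;

-- for each $k\equiv r\pmod2$ with $0<k<r$, the first and the last value $\eta>\eta_1$ at which $\rho=k$; if they coincide, then $(-1)^r\Delta$ has a local maximum there, and the root is multiple;

-- for even $r$, the first value $\eta>\eta_1$ at which $\rho=0$.

This list contains $r$ roots, counted with multiplicity. Together with $\eta_*$ we get $r+1$ positive roots of a non-zero polynomial of degree at most $r$ in $\eta^2$, a contradiction.
\end{proof}

For $l\geq0$ and $s\geq s_*(l)$ the proposition, (\ref{comp}) and the monotonicity of $s_*$ give
\begin{equation}\lfloor l\rfloor=\rho(\lfloor l\rfloor,s)\leq\rho(l,s)\leq\rho(\lceil l\rceil,s)\leq\lceil l\rceil.\label{floor}\end{equation}

For $r,j\in\zz_{\geq0}$ define the {\it cell}
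$$C_{r,j}=\{(l,s)\in\mcd\ |\ 0<x_1<1,\ 0<x_2<1\},\qquad x_1=x-j,\quad x_2=x+l-r-j.$$
The cells are disjoint and open in the half-plane $l\geq0$. They cover the part of $\mcd$ where $x,x+l\notin\zz$. In $C_{r,j}$ the difference $\delta=l-r=x_2-x_1$ has modulus less than $1$, and
\begin{equation}(-1)^r\Delta=\cos\pi\delta+2m\sin\pi x_1\sin\pi x_2.\label{cell}\end{equation}
By (\ref{dr}) and (\ref{floor}), a point of $C_{r,j}$ lies in $L_r$ if and only if $(-1)^r\Delta\geq1$.

\begin{proposition}\label{pcell}
1) The constrictions of $L_r$ with $s>0$ are the points $(r,s_j(r))$, $j\geq1$.

2) For all $j\geq0$ one has $L_r\cap C_{r,j}\subset K_{r,j}$.

3) A point of $K_{r,j}$ with $l\geq0$, $l\neq r$ lies in $C_{r,j}$, provided that $j\geq1$ or $l<r$.
\end{proposition}

\begin{proof}
We work in the half-plane $l\geq0$. For $r=0$ this means that we take the right halves of the links, which have connected interiors by symmetry.

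Let $j\geq1$. The closure of $C_{r,j}$ is a compact subset of $\mcd$. On its relative boundary $\Delta=\cos\pi l$. So a component of $\Int L_r\cap\{s>0\}$ that meets $C_{r,j}$ is contained in $C_{r,j}$.

By (\ref{onaxis}), the intervals $(s_*(r),s_1(r))$, $(s_1(r),s_2(r)),\dots$ of the axis lie in $\Int L_r$. They lie in the cells $C_{r,0},C_{r,1},\dots$ respectively, and hence in different components. So the points $(r,s_j(r))$ are constrictions, and there are no others with $s>s_*(r)$.

For $r\geq1$ there are no constrictions with $0<s\leq s_*(r)$, by Proposition \ref{paxis} and fact 4) of the Introduction. For $r=0$ we have $\Delta-1=\frac{\pi^2\eta^2}2y_0^2>0$ on the axis for $s<s_1(0)$, with the same conclusion. This proves 1).

It also follows that the interior of $K_{r,j}$ lies in $C_{r,j}$ for $j\geq1$, and that the interior of $K_{r,0}$ does not meet these cells. This proves 2), since the links are the closures of their interiors and the cells are open.

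Consider a point of $L_r\cap\mcd$ with $l\neq r$. By (\ref{floor}), $0<|l-r|<1$. So $(-1)^r\Delta\geq1>(-1)^r\cos\pi l$, and (\ref{norm}) gives $\sin\pi x\sin\pi(x+l-r)>0$. Therefore
\begin{equation}(L_r\cap\mcd)\setminus\La_r\subset\bigcup_{i\geq0}C_{r,i}.\label{cover}\end{equation}
A point off the axis belongs to at most one link. So 3) follows from 2) once we know that the point lies in $\mcd$. For $j\geq1$ this was shown above. If $l<r$, then $\rho(r,s)\geq\rho(l,s)=r$, and so $s\geq s_*(r)>s_*(l)$.
\end{proof}

By Propositions \ref{paxis} and \ref{pcell}, for $r\geq1$ we have $\mcp_r=(r,s_*(r))$ and $L_r^+\cap\La_r=Sr$. Together with (\ref{floor}) this completes the proof of Theorem \ref{tnorm}.

\subsection{Vertical convexity and decrease of the reaches}

\begin{proof} {\bf of Theorem \ref{tsect} for $j\geq1$, and for $j=0$, $B_0\leq r\omega$.}
Let $l=B_0/\omega$. We may assume $l\geq0$: for $r=0$ by symmetry, and for $r\geq1$ because $\rho\leq0$ for $l\leq0$. The line $l=0$ lies in $L_0$, and the other axes were described in the previous subsection. So let $l\neq r$. The remaining case $r=j=0$, $B_0<0$ is symmetric to a case treated in Subsection \ref{slow}.

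By Proposition \ref{pcell}, $\mcv\cap K_{r,j}$ is the part of $\mcv\cap C_{r,j}$ where $(-1)^r\Delta\geq1$. If $\mcv\cap C_{r,j}$ is not empty, then $l\notin\zz$, and it is the interval
$$(z_{j+1},s_{j+1})\ \text{ for }l<r,\qquad(s_j,z_{j+1})\ \text{ for }l>r,\ j\geq1.$$
On this interval $(-1)^r\Delta=\cos\pi\delta+|\Delta-\cos\pi l|$. By Lemma \ref{lkey}, this function first strictly increases and then strictly decreases. So the set where it is at least $1$ is connected.
\end{proof}

\begin{proof} {\bf of Theorem \ref{tosc}.}
Let $c=(r,s_{j+1}(r))$ be the constriction joining $K_{r,j}$ and $K_{r,j+1}$. Put
$$d=\frac2\pi\arctan\sqrt{m(c)}\in(0,1).$$
We will show that
\begin{equation}b^\pm_{r,j+1}<\omega d<b^\pm_{r,j}.\label{sep}\end{equation}
This gives statement 1), since $m(c)\to0$ as $j\to\infty$. For $r=0$ the left and right reaches are equal, so it suffices to consider $l\geq0$.

The horizontal line through $c$ meets $L_r$ only at $c$. By (\ref{comp}), the area $L_r$ therefore lies in the double cone $|l-r|\leq|s-s_{j+1}(r)|$. So Corollary \ref{cm} gives
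\begin{equation}m<m(c)\ \text{ on }K_{r,j+1}\setminus\{c\},\qquad m>m(c)\ \text{ on }(K_{r,j}\cap\mcd)\setminus\{c\}.\label{mc}\end{equation}
We have $2\sin\pi x_1\sin\pi x_2=\cos\pi\delta-\cos\pi(x_1+x_2)$. So in a cell (\ref{cell}) gives
\begin{equation}(-1)^r\Delta-1\leq(1+\cos\pi\delta)\left(m-\tan^2\frac{\pi\delta}2\right),\label{tan}\end{equation}
with equality when $x_1+x_2=1$.

At a point of $K_{r,j+1}$ off the axis we get $\tan^2(\pi\delta/2)\leq m<m(c)$, that is, $|\delta|<d$. This is the first inequality in (\ref{sep}).

For the second one, move along the arc $x_1+x_2=1$ in $C_{r,j}$ from $\delta=0$ to $\delta=\pm d$. At the start $(-1)^r\Delta>1$. Suppose we reach a point where $(-1)^r\Delta=1$. It lies in $K_{r,j}$, so $m>m(c)\geq\tan^2(\pi\delta/2)$ there, by (\ref{mc}). This contradicts the equality in (\ref{tan}). So the whole arc lies in the interior of $K_{r,j}$, which proves (\ref{sep}).

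We turn to statement 2). Let $l=g(s)$ be an arc of a boundary curve between two consecutive intersections with the axis in the half-plane $s>0$. It bounds a link $K_{r,j}$. If $j=0$, then $r\geq1$ and the arc starts at $\mcp_r$. In this case it is the left side of the link, since $\rho<r$ on the axis below $\mcp_r$. For $r=0$ we may assume that $g>0$. In all cases the arc lies in $C_{r,j}$, in the range of Lemma \ref{lkey}.

By Rolle's theorem $g$ has a critical point on the arc. Take any such point. Differentiating the identity $(-1)^r\Delta(g(s),s)=1$ twice there, we get
$$\partial_s\Delta=0,\qquad\partial_s^2\Delta+g''\partial_l\Delta=0.$$
By Lemma \ref{lkey}, $\partial_s^2\Delta\neq0$, so $g''\neq0$. By the same lemma, this point is the only point of $K_{r,j}$ on its vertical line. The interior of the link is connected, so the link lies on one side of this line. Thus $\omega|g-r|$ equals the corresponding reach $b^\pm_{r,j}$ at this point, and the point is unique. Consecutive arcs bound consecutive links, so the critical values decrease in modulus by statement 1).
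\end{proof}

\subsection{The lowest link to the right of the axis}\label{slow}

Here we count critical points by Laguerre's classical argument for entire functions with few non-real zeros.

\begin{lemma}\label{lcount}
Let $l>0$ and $n=\lceil l\rceil-1$. Then $\partial_\sigma\Delta$ has at most $n$ zeros on the ray $\sigma<z_1^2$.
\end{lemma}

\begin{proof}
Put $\Pi(\sigma)=\prod_j(1-\sigma/z_j^2)$. The quotient $p=\varphi_{-l}/\Pi$ is entire of order at most $\frac12$. We claim that it is a polynomial of degree at most $n$.

Formulas (\ref{rea}) extend to $\re s>0$ in the form
$$\pi\eta\,\alpha_{-l}y_l=a^++a^-,\qquad\pi\eta\,\alpha_ly_{-l}=e^{\pi il}a^++e^{-\pi il}a^-.$$
Let $s\to\infty$ with $\arg s=\pm\frac\pi4$. Then $\alpha_{\pm l}\to1$, and one of $a^\pm$ dominates the other, by (\ref{aas}). So $|y_{-l}/y_l|\to1$. In other words, $\varphi_{-l}/\varphi_l=O(|\sigma|^l)$ on the imaginary $\sigma$-axis.

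On this axis $|\Pi|\geq|\varphi_l|/\varphi_l(0)$, because $z_j<s_j$. Thus $p=O(|\sigma|^l)$ there. If $l\in\nn$, then $z_{j+1}=s_j$ and $\Pi=(1-\sigma/z_1^2)\varphi_l/\varphi_l(0)$, so $p=O(|\sigma|^{l-1})$. In both cases the Phragm\'en--Lindel\"of theorem proves the claim.

By (\ref{trace}), $\Delta-\cos\pi l$ is a non-zero constant multiple of $p\,\Pi\,\varphi_l$. Replace $\Pi\varphi_l$ by the product of its first $k$ linear factors. We get a polynomial of degree at most $n+k$ with at least $k$ roots in $[z_1^2,+\infty)$. By Rolle's theorem its derivative has at least $k-1$ roots in this ray, and so at most $n$ roots in the rest of $\cc$. Let $k\to\infty$ and apply Hurwitz's theorem.
\end{proof}

\begin{lemma}\label{lgrow}
Let $l=\sqrt{r^2+\eta^2}$, $r\in\nn$. If $r\geq2$, then $\partial_\sigma\Delta=0$ at $\sigma=0$. If $r\geq3$, then $\rho(l,s)<r$ for all small $s>0$.
\end{lemma}

\begin{proof}
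Introduce the angle $\psi$ by $d\psi/d\phi=r/(l-\eta\sin\phi)$. With a suitable choice of its origin we have $(l-\eta\sin\phi)(l-\eta\cos\psi)=r^2$, and (\ref{jostor}) becomes
$$\dot\psi=r+\frac sr(l-\eta\cos\psi)\cos\tau.$$
Write $\psi=\psi_0+s\psi_1+s^2\psi_2+O(s^3)$, where $\psi_0=\psi(0)+r\tau$. For $r\geq2$ the function
$$\psi_1=\frac lr\sin\tau-\frac\eta{2r}\left(\frac{\sin(\psi_0+\tau)}{r+1}+\frac{\sin(\psi_0-\tau)}{r-1}\right)+const$$
is periodic. So the period map of the circle is the identity up to $O(s^2)$, and the period matrix of (\ref{lin}) is $(-1)^r(Id+O(s^2))$. It is unimodular, hence $\Delta=(-1)^r+O(s^4)$.

Next,
$$\dot\psi_2=\frac\eta{2r}\bigl(\sin(\psi_0+\tau)+\sin(\psi_0-\tau)\bigr)\psi_1.$$
For $r\geq3$ the frequencies $0$, $1$, $r-1$, $r+1$ are distinct. Integration over the period gives
$$\psi(2\pi)-\psi(0)=2\pi r-\frac{\pi\eta^2s^2}{2r(r^2-1)}+O(s^3),$$
uniformly in $\psi(0)$. Thus $\rho<r$ for small $s>0$.
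\end{proof}

\begin{proof} {\bf of Theorem \ref{tsect} for $j=0$, $B_0>r\omega$.}
Let $l=B_0/\omega>r$ and $n=\lceil l\rceil-1\geq r$. We have $\rho(l,z_1)=l$. For $l\in\nn$ this is Proposition \ref{paxis}, and otherwise it follows from (\ref{norm}), (\ref{dr}) and (\ref{floor}). A point of $\mcv\cap L_r$ with $s>z_1$ lies in a cell $C_{r,i}$, by (\ref{cover}), and $i\geq1$ by (\ref{zj}). So it is not in $K_{r,0}$.

Each component of $\mcv\cap K_{r,0}$ is a component of $\mcv\cap L_r^+$. Hence it suffices to bound the number $\nu$ of components of the set $\{s\in[0,z_1)\ |\ \rho(l,s)=r\}$. Assume $\nu\geq1$. By (\ref{dr}), we have $\Delta=(-1)^r$ at every endpoint $s\neq0$ of a component. We count the zeros of $\partial_\sigma\Delta$ in $[0,z_1^2)$.

Each of the $\nu-1$ gaps between components contains a zero, by Rolle's theorem. So does each component that does not contain $s=0$; if it is a single point, then $\Delta$ has a local extremum there. If $r\geq2$ and a component contains $s=0$, then this point is the growth point, and it is a zero by Lemma \ref{lgrow}.

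Between the last component and $z_1$ the rotation number takes each of the values $r+1,\dots,n$. In the same way, each of these values gives one more zero. Lemma \ref{lcount} now yields
$$(2\nu-1)+(n-r)\leq n\ \text{ for }r\geq2,\qquad(2\nu-2)+(n-r)\leq n\ \text{ for }r\leq1.$$
Thus $\nu\leq1$ for $r\leq2$, and $\nu\leq\lceil r/2\rceil$ for $r\geq3$.

It remains to prove the disconnectedness. Let $r\geq3$ and $l_0=\sqrt{r^2+\eta^2}$. By Lemma \ref{lgrow}, $\rho(l_0,s')<r$ for some $s'\in(0,s_*(r))$. For every $l\geq l_0$ close enough to $l_0$ we then have
$$\rho(l,0)\geq r,\qquad\rho(l,s')<r,\qquad\rho(l,s_*(r))\geq r.$$
So the line $\mcv$ meets $L_r$ both in $[0,s')$ and in $(s',s_*(r)]$, but not at $s'$. Both points belong to $K_{r,0}$, since $s_*(r)<s_1(r)$. Theorem \ref{tsect} is proved.
\end{proof}

\section{Open problems}\label{sopen}

By Theorem \ref{tsect}, the maximal number of components of a vertical section of $K_{r,0}$ is one for $r\leq2$ and two for $r=3,4$. For $r\geq5$ we have only shown that it lies between $2$ and $\lceil r/2\rceil$.

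\begin{conjecture}\label{ctwo}
For every $\omega>0$ and $r\geq5$, each vertical line meets $K_{r,0}$ in at most two components.
\end{conjecture}

Lemma \ref{lkey} gives no information on this question, because the sections concerned lie below $z_1$. The conjecture is related to a question on Mathieu's equation. If $\omega\to0$ with $B-1$ and $A$ of order $\omega^2$, then near $\phi=\frac\pi2$ equation (\ref{jos}) formally becomes the Riccati form of Mathieu's equation. The corresponding statement is that each Mathieu characteristic value, as a function of the positive coupling parameter, takes every value at most twice. We do not know a proof of this statement either.

\end{document}
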